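\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundary driven higher spin and $q$-boson chains]
{Exact steady states of boundary driven\\ higher spin and $q$-boson chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

Matrix product steady states of quantum chains driven by a source and a sink
are known for spin $\frac12$ and for other fundamental integrable models.
We obtain them for two non-fundamental families.
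For the integrable spin $s$ Heisenberg chain with any $s$, we construct
reservoirs of arbitrary strength whose steady state is explicit,
and prove that the current decays as $L^{-2}$ with an explicit constant.
For the $q$-boson chain with arbitrary gain and loss rates,
we determine exactly when a steady state exists and express it by
quantum dilogarithms. Without boundary potentials its current is a
Lambert series independent of the length $L$.

\section{Introduction and main result}\label{sec:int}

A quantum chain which receives particles at one end and loses them at the other
is a basic model of transport far from equilibrium.
Its density operator obeys a Lindblad equation, and the first problem is to
find the steady state. See \cite{LPS} and the references therein.

For the spin $\frac12$ XXZ chain this was done by Prosen \cite{P1}.
The answer has the form $\Omega\Omega^\dagger$, where $\Omega$ is a product of
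Lax operators with an infinite dimensional auxiliary space \cite{KPS,IZ}.
The solution has been extended to unequal rates \cite{P3},
to $SU(N)$ and graded chains in the vector representation \cite{IZ,IP,I},
to the Hubbard chain \cite{P2}, to the XYZ chain in the Zeno limit \cite{PPZ},
to coherent driving at one end \cite{Y,PP2}
and to circuits of qubits \cite{VZP,PP1,ZPP}.

In all these works a site carries a fundamental representation, which is also
the scope of the general framework of Ilievski and \v{Z}unkovi\v{c} \cite{IZ}.
(The spin 1 chain in \cite{IP} is the vector representation of $SU(3)$.)
For a higher representation the bulk relation is still available.
The difficulty is at the boundary: the number of equations grows
with the local dimension, whereas the Lax operator has only two parameters.
To our knowledge it has remained open whether Prosen's solution has a
counterpart for the integrable spin $s$ Heisenberg chain with any $s\ge 1$,
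or for a locally interacting chain of bosons with unbounded occupancy.

In this paper we answer both questions affirmatively.
Our first result concerns the spin $s$ chain of Takhtajan and Babujian \cite{T,B}
on $L$ sites.
For each $\alpha\in\C$ with $\Re\alpha\ge-\frac12$ and $\Im\alpha>0$ we give
a boundary potential, $2s$ lowering jump operators at the left end
and their spin reversals at the right end.
For $s=\frac12$ they reduce to the usual sink and source.
The unique steady state and its current are
(Theorems \ref{th:spin} and \ref{th:cur})
\begin{equation}\label{main1}
\rho\propto\Omega\Omega^\dagger,\qquad
\Omega=\sum_{m_1,\ldots,m_{L-1}\ge0}
X_{0m_1}\otimes X_{m_1m_2}\otimes\cdots\otimes X_{m_{L-1}0},\qquad
J\sim\frac{\pi^2\Im\alpha}{4sL^2},
\end{equation}
where $X_{lm}$ are the elements of a fused Lax operator.
The same operator gives a steady state of the spin $s$ brickwork circuit whose
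end spins are simply reset to opposite polarizations (Proposition \ref{pr:cir}).

Our second result concerns the $q$-boson hopping model \cite{BIK} with
one particle loss at rate $\kappa_-$ and one particle gain at rate $\kappa_+$.
Without boundary potentials, a steady state exists if and only if
$\kappa_+<\min(\kappa_-,\kappa_-^{-1})$.
It is then unique and given by (Theorem \ref{th:boson})
\begin{equation}\label{main2}
\rho\propto\Bigl(\frac{\kappa_+}{\kappa_-}\Bigr)^{\mathcal N}\Omega\Omega^\dagger,
\qquad \Omega=\Gamma(\ii\kappa_-)\Gamma(\ii q\kappa_+)^{-1},\qquad
\Gamma(z)=\frac1{(ze_1;q)_\infty}\cdots\frac1{(ze_{L-1};q)_\infty}.
\end{equation}
Here $\mathcal N$ is the total particle number and
$e_j=\bb_j\bb^\dagger_{j+1}$ is the hopping operator.
For every $L\ge2$ the current is (Theorem \ref{th:obs})
\begin{equation}\label{main3}
J=2\kappa_+(1-\kappa_+\kappa_-)\sum_{m\ge0}(\kappa_+\kappa_-)^m
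\frac{1-q^{m+1}}{1-q^{m+1}\kappa_+/\kappa_-}.
\end{equation}

Both solutions come from one mechanism.
The damping terms act as complex boundary fields, and a local exchange relation
shows that $\Omega$ interchanges the fields at the two ends.
A second condition lets the jump operators pass through $\Omega$.
It holds because the elements $X_{0m}$ and $X_{m0}$ factorize, and for spin $s$
it tells us which jump operators to take.

The paper is organized as follows.
Section \ref{sec:mod} defines the models.
Section \ref{sec:ss} reduces existence and uniqueness of the steady state to
the two conditions on $\Omega$.
Sections \ref{sec:spin} and \ref{sec:boson} treat the spin $s$ chain and the
$q$-boson chain. Section \ref{sec:sum} is a summary.

We assume $L\ge2$ and $0<q<1$, and write
$(z)_m=\prod_{j=0}^{m-1}(z+j)$ and $(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j)$.
A site has an orthonormal basis $|k\rangle$ with $N|k\rangle=k|k\rangle$.
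The transpose $Y^T$ and the complex conjugate $\overline Y$ refer to this basis.
A subscript on a one-site operator indicates the site, and
$\mathcal N=N_1+\cdots+N_L$.

\section{Boundary driven chains}\label{sec:mod}

\subsection{Lindblad equation}
Given a bounded Hamiltonian $H$ and finitely many bounded jump operators $V_\nu$,
the density operator evolves with the generator
\begin{equation}\label{lind}
\mathcal L(\rho)=-\ii(G\rho-\rho G^\dagger)+2\sum_\nu V_\nu\rho V_\nu^\dagger,
\qquad G=H-\ii\sum_\nu V_\nu^\dagger V_\nu .
\end{equation}
A \emph{steady state} is a positive operator $\rho$ of trace one with
$\mathcal L(\rho)=0$.
In our models each jump operator $V_\nu$ at site 1 lowers $N_1$ by a fixed
integer $m_\nu$. The \emph{current} is the rate at which quanta leave the chain,
\[
J=2\sum_{\nu\text{ at site }1}m_\nu\Tr(V_\nu\rho V_\nu^\dagger).
\]

\subsection{Spin $s$ chain}\label{ss:spin}
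Set $n=2s\ge1$. A site is $\C^{n+1}$ with
$S^-|k\rangle=\sqrt{k(n+1-k)}\,|k-1\rangle$ and $S^+=(S^-)^\dagger$.
The spin reversal of a one-site operator is $Y^\flat=FYF$, where
$F|k\rangle=|n-k\rangle$.
Let $\Pi_j$ be the projector onto total spin $j$ on two sites.
The $R$ matrix and the local Hamiltonian are \cite{KRS,T,B}
\begin{equation}\label{Rh}
\check R(u)=\sum_{j=0}^n\Pi_j\prod_{i=1}^j\frac{i+u}{i-u},\qquad
h=\check R'(0)=2\sum_{j=1}^n\Bigl(1+\frac12+\cdots+\frac1j\Bigr)\Pi_j .
\end{equation}
Fix $\alpha=x+\ii y$ with $x\ge-\frac12$ and $y>0$, and put
\[
D=(\alpha+N)^{-1}S^-,\qquad
\varphi(k)=\sum_{j=0}^{k-1}\frac1{\alpha+j},\qquad
w_k=\prod_{j=1}^k\frac{|\alpha+j-1|^2}{j(n+1-j)} .
\]
Define the rates $\gamma_1,\ldots,\gamma_n$ by
\begin{equation}\label{gam}
\sum_{m=1}^n\gamma_mz^m\equiv\frac12\frac{\partial}{\partial y}\log w(z)
\pmod{z^{n+1}},\qquad w(z)=\sum_{k=0}^nw_kz^k .
\end{equation}
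The Hamiltonian and the jump operators of the model are
\begin{equation}\label{smod}
\begin{split}
&H=H_0+\Re\varphi(N_1)+\Re\varphi(n-N_L),\qquad H_0=\sum_{j=1}^{L-1}h_{j,j+1},\\
&\sqrt{\gamma_m}\,D_1^m,\qquad \sqrt{\gamma_m}\,(D_L^\flat)^m\qquad(1\le m\le n).
\end{split}
\end{equation}
The left reservoir drives its spin to $|0\rangle$ and the right one to $|n\rangle$.

\begin{lemma}\label{le:rate}
All the rates $\gamma_m$ are positive, $\gamma_1=y/n$, and
$\sum_{m=1}^n\gamma_m(D^m)^\dagger D^m=-\Im\varphi(N)$.
\end{lemma}

\begin{proof}
The operator $(D^m)^\dagger D^m$ acts on $|k\rangle$ as $w_{k-m}/w_k$
if $m\le k$ and as zero otherwise.
By (\ref{gam}) we have $\sum_m\gamma_mw_{k-m}=\frac12\partial_yw_k$.
Since $\frac12\partial_y\log w_k=-\Im\varphi(k)$, the identity follows.

Let $\vartheta=z\,d/dz$. The definition of $w_k$ says
$\vartheta(n+1-\vartheta)w\equiv z((\vartheta+x)^2+y^2)w$ modulo $z^{n+1}$.
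In terms of $\vartheta w/w=\sum_{m\ge1}r_mz^m$, this reads $r_1=(x^2+y^2)/n$ and
\[
(n+1-m)r_m=(m-1+2x)r_{m-1}+\sum_{i+j=m}r_ir_j+\sum_{i+j=m-1}r_ir_j
\qquad(2\le m\le n).
\]
As $x\ge-\frac12$, each of $r_1,\ldots,r_n$ is a nonconstant polynomial in $y^2$ with
nonnegative coefficients. Hence $\gamma_m=\partial_yr_m/(2m)>0$.
\end{proof}

\begin{example}
For $s=\frac12$, $h$ is the permutation plus 1.
If $\alpha=\ii/\varepsilon$, then $H=H_0$ and the jump operators are
$\sqrt\varepsilon\,\sigma^-_1$ and $\sqrt\varepsilon\,\sigma_L^+$ up to phases.
This is the isotropic model of \cite{P1}.
For $s=1$ we have
$h=3+\frac12\bigl(\mathbf S_1\!\cdot\mathbf S_2-(\mathbf S_1\!\cdot\mathbf S_2)^2\bigr)$,
$\gamma_1=y/2$ and $\gamma_2=y|\alpha+1|^2/4$.
Up to phases the left jump operators are
\[
\sqrt y\,\Bigl(\frac{|0\rangle\langle1|}{\alpha}
+\frac{|1\rangle\langle2|}{\alpha+1}\Bigr),\qquad
\frac{\sqrt y}{\alpha}\,|0\rangle\langle2| .
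\]
\end{example}

\subsection{$q$-boson chain}
A site is now $\ell^2(\mathbb Z_{\ge0})$ with
$\bb|k\rangle=\sqrt{1-q^k}\,|k-1\rangle$ and $\bk=q^N$. Then
\begin{equation}\label{qb}
\bb^\dagger\bb=1-\bk,\quad \bb\bb^\dagger=1-q\bk,\quad \bb\bk=q\bk\bb,\quad
[\bb,(\bb^\dagger)^m]=(1-q^m)(\bb^\dagger)^{m-1}\bk .
\end{equation}
Put $e_j=\bb_j\bb_{j+1}^\dagger$. For real $g_1,g_L$ and $\kappa_\pm>0$ the model is
\begin{equation}\label{bmod}
H=H_0+g_1\bk_1+g_L\bk_L,\quad H_0=\sum_{j=1}^{L-1}(e_j+e_j^\dagger),\quad
V_-=\sqrt{\kappa_-}\,\bb_1,\quad V_+=\sqrt{\kappa_+}\,\bb_L^\dagger .
\end{equation}

\section{Steady states}\label{sec:ss}

\subsection{General remarks}
Call the system $(H,V_\nu)$ \emph{generating} if every von Neumann algebra which
contains the $V_\nu$ and is stable under $[H,\,\cdot\,]$ contains all bounded operators.

\begin{lemma}\label{le:gen}
Let $H$ be either of the above $H_0$ plus bounded one-site terms.
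Suppose that one jump operator is a weighted shift by one step on site 1
with nonzero weights. Then the system is generating.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be such an algebra.
A weighted shift with nonzero weights is irreducible, so $\mathcal A$
contains all operators on site 1.
Suppose it contains all operators on the sites $1,\ldots,j$.
Then it contains the commutator of $|k\rangle\langle k|_j$ with the term
$h_{j,j+1}$ of $H_0$ joining $j$ and $j+1$.
Using matrix units on site $j$, we find that it contains the operators
$\langle k'|h_{j,j+1}|k\rangle_j$ on site $j+1$ for all $k'\ne k$.
For $q$-bosons, $(k',k)=(1,0)$ gives $\bb_{j+1}\in\mathcal A$.
For spins we get $\Tr_j(S_j^-h_{j,j+1})\in\mathcal A$.
By $SU(2)$ invariance this is $cS^-_{j+1}$, where $c$ is a positive multiple of
$\Tr(h\,\mathbf S_1\!\cdot\mathbf S_2)$.
Now $c>0$ since $h$ is a strictly increasing function of the traceless
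operator $\mathbf S_1\!\cdot\mathbf S_2$.
In both cases $\mathcal A$ contains all operators on site $j+1$.
\end{proof}

We will use the following known result \cite{Fr,FR}.
If a generating system has a steady state $\rho$ with trivial kernel, then
$e^{\tau\mathcal L}\sigma\to\rho$ weakly as $\tau\to\infty$
for every density operator $\sigma$.
Since the limit has trace one, the convergence holds in trace norm \cite{DA}.
In particular the steady state is unique.

\subsection{Construction from an intertwiner}
In both models the eigenspaces of $\mathcal N$ are finite dimensional.
The Hamiltonian preserves them and each $V_\nu$ shifts $\mathcal N$ by a constant.
A \emph{block operator} is a family of operators, one on each eigenspace.
It need not be bounded, and identities involving it are understood on the
algebraic sum of the eigenspaces.
Formula (\ref{lind}) defines $\mathcal L$ on all block operators.

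\begin{proposition}\label{pr:int}
Let $\Omega$ be an invertible block operator.
Suppose that there are a bounded self-adjoint block operator $\tilde H$
and bounded operators $W_\nu$ such that
\begin{align}
G\,\Omega&=\Omega\Bigl(\tilde H-\ii\sum_\nu W_\nu^\dagger W_\nu\Bigr),\label{c1}\\
V_\nu\Omega&=\Omega W_\nu^\dagger .\label{c2}
\end{align}
Assume that $(H,V_\nu)$ and $(\tilde H,W_\nu)$ are generating, and let
$Z=\Tr\Omega\Omega^\dagger$.
\begin{enumerate}
\item[(i)] If $Z<\infty$, then $\Omega\Omega^\dagger/Z$ is the unique steady state,
and every initial state converges to it in trace norm.
\item[(ii)] If $Z=\infty$, there is no steady state.
\end{enumerate}
\end{proposition}

That (\ref{c1}) and (\ref{c2}) imply stationarity is a familiar observation in the
theory of quantum detailed balance and hidden time reversal \cite{FU,SRZ,RLC}.
See also \cite[Lemma 1]{P3} for spin $\frac12$.
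Part (ii) will give the sharp threshold for bosons.

\begin{proof}
For any block operator $U$, the relations (\ref{c1}) and (\ref{c2}) give
$\mathcal L(\Omega U\Omega^\dagger)=\Omega\,\mathcal M(U)\,\Omega^\dagger$, where
\[
\mathcal M(U)=-\ii[\tilde H,U]
+\sum_\nu\bigl(2W_\nu^\dagger UW_\nu-W_\nu^\dagger W_\nu U-UW_\nu^\dagger W_\nu\bigr).
\]
Since $\mathcal M(1)=0$, (i) follows from the result quoted above.

For (ii), suppose that $\sigma$ is a steady state.
Its block diagonal part is also one, so we may assume
$\sigma=\Omega U\Omega^\dagger$ with a block operator $U\ge0$ and $\mathcal M(U)=0$.
Put $Y=(1+U)^{-1}$. Expanding both sides, one checks
\[
\mathcal M(Y)+Y\mathcal M(U)Y=2\sum_\nu[W_\nu,Y]^\dagger(1+U)[W_\nu,Y].
\]
Thus $\mathcal M(Y)\ge0$.
As $0\le1-Y\le U$, the operator $\sigma'=\Omega(1-Y)\Omega^\dagger$ is of trace class,
so $\Tr\mathcal L(\sigma')=0$.
But $\mathcal L(\sigma')=-\Omega\mathcal M(Y)\Omega^\dagger\le0$.
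Hence $\mathcal M(Y)=0$ and $[W_\nu,Y]=0$ for all $\nu$.
Then $Y$ also commutes with $W_\nu^\dagger$, and $\mathcal M(Y)=0$ becomes
$[\tilde H,Y]=0$.
The generating property, applied to the commutant of $Y$, shows that $Y$ is a scalar.
So $\sigma$ is a multiple of $\Omega\Omega^\dagger$, and $Z<\infty$.
\end{proof}

\section{Spin $s$ case}\label{sec:spin}

\subsection{Matrix product formula}
Let $\alpha,\beta\in\C$ be such that $d=\alpha-\beta$ is not real.
The auxiliary space is the Verma module of $\mathfrak{gl}_2$ with basis
$|m)$, $m\ge0$, dual basis $(m|$, and
\begin{align*}
E_{11}|m)&=(\alpha-m)|m), & E_{10}|m)&=m\,|m-1),\\
E_{00}|m)&=(\beta+m)|m), & E_{01}|m)&=(d-m)|m+1).
\end{align*}
Let $\ell(u)=u+\sum_{i,j=0}^1|i\rangle\langle j|\otimes E_{ji}$ be the
spin $\frac12$ Lax operator.
We recall the fusion procedure \cite{KRS}.
The product $\ell_1(u)\ell_2(u+1)\cdots\ell_n(u+n-1)$ preserves the symmetric
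tensors $\C^{n+1}\subset(\C^2)^{\otimes n}$.
Its restriction $X(u)$ satisfies the exchange relation
\begin{equation}\label{rll}
\check R(u-v)X_1(u)X_2(v)=X_1(v)X_2(u)\check R(u-v),
\end{equation}
where the subscripts now label two spin $s$ sites.
From the $\mathfrak{gl}_2$ invariance of $\ell(u)$ it inherits
\begin{equation}\label{inv}
[X(u),S^-+E_{01}]=[X(u),S^++E_{10}]=[X(u),N+E_{11}]=0.
\end{equation}
The element $X_{lm}(u)=(l|X(u)|m)$ therefore changes $N$ by $l-m$.
It vanishes for $|l-m|>n$.

\begin{lemma}\label{le:row}
Set $A(u)=(u+\alpha)_N$ and $B(u)=(u+\beta+N)_{n-N}$. Then
\[
X_{0m}(u)=A(u)(S^-)^mB(u),\qquad X_{m0}(u)=\binom dm B(u)(S^+)^mA(u).
\]
\end{lemma}

\begin{proof}
The vector $|k\rangle$ is proportional to the sum of the words with $k$ letters $1$
and $n-k$ letters $0$.
Apply the diagonal operator $X_{00}(u)$ and read off the coefficient of
$1^k0^{n-k}$. As $(0|E_{01}=0$, only the same word contributes, with weight
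$(u+\alpha)_k(u+\beta+k)_{n-k}$. This is the case $m=0$.
From (\ref{inv}) we have
\[
(d-m)X_{0,m+1}=[S^-,X_{0m}],\qquad (m+1)X_{m+1,0}=[X_{m0},S^+].
\]
Acting on $|k\rangle$ and using $(u+\alpha+k)-(u+\beta+k+m)=d-m$, one finds
$[S^-,A(S^-)^mB]=(d-m)A(S^-)^{m+1}B$ and
$[B(S^+)^mA,S^+]=(d-m)B(S^+)^{m+1}A$.
The claim follows by induction.
\end{proof}

\begin{theorem}\label{th:spin}
Take $\alpha$ as in Section \ref{ss:spin} and $\beta=1-n-\alpha$.
Define $\Omega$ by (\ref{main1}) with $X_{lm}=X_{lm}(0)$.
Then $\rho=\Omega\Omega^\dagger/\Tr\Omega\Omega^\dagger$ is the unique
steady state of (\ref{smod}), and every initial state converges to it.
\end{theorem}

The proof is given in Section \ref{ss:pf1}.

\subsection{Current}
The next result extends the $L^{-2}$ law found in \cite{P1} for $s=\frac12$.

\begin{theorem}\label{th:cur}
For fixed $s$ and $\alpha$, the current in the state of Theorem \ref{th:spin} satisfies
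\[
\lim_{L\to\infty}L^2J=\frac{\pi^2\Im\alpha}{4s}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: transfer matrix.}
Put $T_{lm}=\Tr(X_{lm}X_{lm}^\dagger)$.
The trace $\Tr(X_{lm}X_{l'm'}^\dagger)$ vanishes unless $l-m=l'-m'$.
Moreover $D=A(0)S^-A(0)^{-1}$, so $D^mX_{0l}=X_{0,l+m}$. Therefore
\begin{equation}\label{JT}
J=\frac{\sum_lj_l\,(T^{L-1})_{l0}}{(T^L)_{00}},\qquad
j_l=2\sum_{m=1}^nm\gamma_mT_{0,l+m}.
\end{equation}
Note that $T_{0n}>0$ and $T_{0l}=0$ for $l>n$.

Regard $\Tr(X_{lm}X^\dagger_{l'm'})$ as the element $(l,l'|\hat T|m,m')$
of a matrix $\hat T$ on two auxiliary spaces.
Its restriction to the span of the $|m,m)$ is $T$.
By (\ref{inv}) and the cyclicity of the trace, $\hat T$ commutes with
\[
\mathsf e=E_{10}\otimes1-1\otimes\overline{E}_{01},\qquad
\mathsf f=E_{01}\otimes1-1\otimes\overline{E}_{10}.
\]
Hence $T$ commutes with the restriction $C$ of $\bar d-\mathsf{fe}$, which is
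\[
C|m)=m^2|m-1)+2m(m-\Re d)|m)+|d-m|^2|m+1).
\]
We have $(l|=(0|p_l(C)$ for a real polynomial $p_l$ of degree $l$ with
leading coefficient $1/(l!)^2$.
Set $P=\sum_lT_{0l}p_l$ and $Q=\sum_lj_lp_l$.
Then $(l|T=(0|T\,p_l(C)=(l|P(C)$, that is, $T=P(C)$.
The polynomials $P$ and $Q$ have degrees $n$ and $n-1$, and
$j_{n-1}=2\gamma_1T_{0n}$ gives
\begin{equation}\label{QP}
Q(\lambda)/P(\lambda)\sim2\gamma_1n^2/\lambda=2ny/\lambda\qquad(\lambda\to\infty).
\end{equation}

The matrix $C$ is diagonally conjugate to a symmetric Jacobi matrix with
off-diagonal entries $a_m=(m+1)|d-m|>0$.
It is bounded below since $a_m+a_{m-1}=2m(m-\Re d)+O(1)$.
So $(C^k)_{00}=\int\lambda^kd\mu$ for a probability measure $\mu$ with support
bounded below, and (\ref{JT}) becomes
\begin{equation}\label{Jmu}
J=\int QP^{L-1}d\mu\Big/\int P^Ld\mu .
\end{equation}
Let $p>0$ be the leading coefficient of $P$.
Fix $K$ so large that $C+K$ has positive diagonal and that, on the support of $\mu$,
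$\lambda+K\ge1$ and $|P|,|Q|\le p(\lambda+K)^n$.

\emph{Step 2: moments.} We claim that
\begin{equation}\label{mom}
M_k:=\int(\lambda+K)^kd\mu=\Bigl(\frac{2k}{\pi e}\Bigr)^{2k}e^{o(k)}.
\end{equation}
The number $M_k$ is a sum over Motzkin paths of length $k$.
The step weights are positive, and at height $m$ they are asymptotic to $m^2$
for up and down steps and to $2m^2$ for level steps.
Let $M'_k$ be the same sum with weight $(2m+1)(2m+2)/4$ for steps between
$m$ and $m+1$, and weight $((2m)^2+(2m+1)^2)/4$ for level steps at $m$.
By the continued fraction for the secant numbers \cite{Fl},
$\sum_k4^kM_k'z^{2k}/(2k)!=1/\cos z$. Hence $M'_k$ satisfies (\ref{mom}).

The ratios of corresponding step weights lie in some $[R^{-1},R]$.
Given $\epsilon>0$, they lie in $[e^{-\epsilon},e^\epsilon]$ above some height.
Paths with at least $\epsilon k$ steps not above this height contribute at most
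$c^kk^{2(1-\epsilon)k}$ to either sum, where $c$ depends on $\epsilon$ but not on $k$.
This is negligible against $M'_k$.
For any other path the two weights differ by a factor at most $(eR)^{\epsilon k}$.
This proves (\ref{mom}).

\emph{Step 3: concentration.}
Let $k=nL$ and $\lambda_*=(2k/\pi)^2$, and consider the probability measure
$(\lambda+K)^kd\mu/M_k$.
For fixed $|\theta|<1$, (\ref{mom}) shows that the moment of order
$\lfloor\theta k\rfloor$ of $(\lambda+K)/\lambda_*$ is
\[
\exp\bigl(2k((1+\theta)\log(1+\theta)-\theta)+o(k)\bigr).
\]
The coefficient of $k$ is $O(\theta^2)$.
Markov's inequality with small $\theta$ of either sign shows that, for each
$0<\delta<1$, the mass outside the window $|\lambda/\lambda_*-1|\le\delta$ is
exponentially small in $L$.
Divide both integrals in (\ref{Jmu}) by $p^LM_k$.
By the choice of $K$, the contributions from outside the window are
exponentially small.
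Inside, $P(\lambda)^L/(p^L(\lambda+K)^k)=(1+O(L^{-2}))^L\to1$ uniformly.
Since $\delta$ is arbitrary, (\ref{QP}) gives
$J\sim2ny/\lambda_*=\pi^2y/(2nL^2)$.
\end{proof}

\subsection{Discrete time}
Let $L$ be even and $\tau\ne0$ real, so that $\check R(\ii\tau)$ is unitary.
One period of the brickwork circuit consists of two steps.
First $\check R(\ii\tau)$ acts on the pairs $(1,2),(3,4),\ldots,(L-1,L)$.
Then it acts on $(2,3),\ldots,(L-2,L-1)$, while the sites $1$ and $L$ are traced out
and reset to $|0\rangle$ and $|n\rangle$.
For $s=\frac12$ circuits with resets were solved in \cite{PP1}.

\begin{proposition}\label{pr:cir}
Take $\alpha=0$, $\beta=1-n+\ii\tau$, $v=-\ii\tau$ and
\[
\Omega=(0|X_1(0)X_2(v)\cdots X_{L-1}(0)X_L(v)|0).
\]
Then $\Omega\Omega^\dagger$ is nonzero and invariant under one period, for every $s$.
\end{proposition}

\begin{proof}
Here $A(0)=|0\rangle\langle0|$ and $B(v)=|n\rangle\langle n|$.
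With $c_m=(v)_{n-m}\langle0|(S^-)^m|m\rangle\neq0$ for $0\le m\le n$,
Lemma \ref{le:row} gives $X_{m0}=\binom dmX_{0m}^T$ and
\[
X_{0m}(v)=c_m|n-m\rangle\langle n|,\qquad
X_{0m}(0)=(-1)^{n-m}c_m|0\rangle\langle m| .
\]
The diagonal entry of $\Omega$ at $|0,n,\ldots,0,n\rangle$ is $\pm c_0^L$,
so $\Omega\ne0$. These formulas also imply
\begin{align*}
\Tr\bigl(X_{0l}(v)X_{0m}(v)^\dagger\bigr)\,|0\rangle\langle0|&=X_{0l}(0)X_{0m}(0)^\dagger,\\
\Tr\bigl(X_{l0}(0)X_{m0}(0)^\dagger\bigr)\,|n\rangle\langle n|&=X_{l0}(v)X_{m0}(v)^\dagger .
\end{align*}
By (\ref{rll}) the first step interchanges the arguments $0$ and $v$ in
$\Omega\Omega^\dagger$ at all sites.
The gates of the second step restore them at the sites $2,\ldots,L-1$.
The last two identities say that the resets restore them at $1$ and $L$.
\end{proof}

\subsection{Proof of Theorem \ref{th:spin}}\label{ss:pf1}
We verify the hypotheses of Proposition \ref{pr:int}.
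Write $A=A(0)$ and $B=B(0)$, which are invertible as $\alpha,\beta$ are not real.
Every term of (\ref{main1}) other than $(AB)^{\otimes L}$ strictly increases
$\sum_jjN_j$. So $\Omega$ is an invertible block operator.

Differentiating (\ref{rll}) in $u$ at $u=v=0$ yields
$[h,X_1X_2]=X_1X_2'-X_1'X_2$. Summing over the bonds, we get
\begin{equation}\label{tel}
[H_0,\Omega]=(0|X_1\cdots X_{L-1}X_L'|0)-(0|X_1'X_2\cdots X_L|0).
\end{equation}
The logarithmic derivatives at $u=0$ are $A'/A=\varphi(N)$ and,
by the choice of $\beta$, $B'/B=-\varphi(n-N)$. Lemma \ref{le:row} therefore gives
\[
X_{0m}'=\varphi(N)X_{0m}-X_{0m}\varphi(n-N),\qquad
X_{m0}'=X_{m0}\varphi(N)-\varphi(n-N)X_{m0}.
\]
Substitution in (\ref{tel}) shows that $\Omega$ interchanges the boundary fields:
\begin{equation}\label{swap1}
\bigl(H_0+\varphi(N_1)+\varphi(n-N_L)\bigr)\Omega
=\Omega\bigl(H_0+\varphi(n-N_1)+\varphi(N_L)\bigr).
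\end{equation}
By Lemma \ref{le:rate}, the operator in parentheses on the left is $G$.

Next, Lemma \ref{le:row} implies
\[
(AS^-A^{-1})X_{0m}=X_{0m}(B^{-1}S^-B),\qquad
(BS^+B^{-1})X_{m0}=X_{m0}(A^{-1}S^+A).
\]
We have $AS^-A^{-1}=D$, and $\beta+k-1=-(\alpha+n-k)$ gives $BS^+B^{-1}=-D^\flat$.
Transposing, $A^{-1}S^+A=D^T$ and $B^{-1}S^-B=-(D^\flat)^T$. Hence
\[
D_1\Omega=-\Omega\,(D_1^\flat)^T,\qquad D_L^\flat\Omega=-\Omega\,D_L^T .
\]
So (\ref{c2}) holds, the $W_\nu$ being
$\sqrt{\gamma_m}\,(-\overline{D^\flat_1})^m$ and
$\sqrt{\gamma_m}\,(-\overline{D_L})^m$.
By Lemma \ref{le:rate} again,
$\sum_\nu W_\nu^\dagger W_\nu=-\Im\varphi(n-N_1)-\Im\varphi(N_L)$.
Thus (\ref{swap1}) is (\ref{c1}) with
$\tilde H=H_0+\Re\varphi(n-N_1)+\Re\varphi(N_L)$.
Both systems are generating by Lemma \ref{le:gen}, and $Z<\infty$ since the
dimension is finite. \qed

\section{$q$-boson case}\label{sec:boson}

\subsection{Matrix product formula}
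For the model (\ref{bmod}) we put
\[
\alpha=g_1+\ii\kappa_-,\qquad\beta=g_L+\ii q\kappa_+,\qquad
t=\kappa_+/\kappa_-,\qquad\zeta=t|\alpha|^2 .
\]
Let $\Psi(z)=1/(z;q)_\infty=\sum_{m\ge0}z^m/(q;q)_m$ and
\begin{equation}\label{Om}
\Omega=\Gamma(\alpha)\Gamma(\beta)^{-1},\qquad
\Gamma(z)=\Psi(ze_1)\Psi(ze_2)\cdots\Psi(ze_{L-1}).
\end{equation}
Each $e_j$ is nilpotent on each eigenspace of $\mathcal N$.
So $\Omega$ is an invertible block operator, and its diagonal entries are 1.

\begin{theorem}\label{th:boson}
The model (\ref{bmod}) has a steady state if and only if $t<1$ and $\zeta<1$.
In this case $Z=\Tr(t^{\mathcal N}\Omega\Omega^\dagger)$ is finite,
$\rho=t^{\mathcal N}\Omega\Omega^\dagger/Z$ is the unique steady state,
and every initial state converges to it in trace norm.
\end{theorem}

The proof is given in Section \ref{ss:pf2}.
Notice that the threshold does not depend on $q$, $g_L$ or $L$.

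If $\Omega'$ denotes (\ref{Om}) for the sites $2,\ldots,L$, then
\begin{equation}\label{rec}
\Omega=\Psi(\alpha e_1)\,\Omega'\,\Psi(\beta e_1)^{-1}.
\end{equation}
Since $\Omega'$ involves site 2 only through powers of $\bb_2$, induction shows that
$\Omega$ has the matrix product form (\ref{main1}) with
\begin{equation}\label{Xb}
\sum_{l\ge0}z^lX_{lm}
=\frac1{(\alpha z\bb^\dagger;q)_\infty}\,\bb^m\,(\beta z\bb^\dagger;q)_\infty .
\end{equation}
In particular $X_{0m}=\bb^m$.
Site operators of this kind, in which infinite products of $\bb^\dagger$ dress a power
of $\bb$, were used by Kuniba and Okado for a classical zero range process,
and the commutation rules (\ref{r1}) and (\ref{r2}) below are two-site forms of those in
\cite[Sec.~4.3]{KO}.
The product $\Gamma(z)$ is an open chain analogue of the $Q$-operator of the
periodic $q$-boson model \cite{Ko}.

\subsection{Current and correlations}

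\begin{theorem}\label{th:obs}
Assume $t<1$, $\zeta<1$ and $g_L=qt\,g_1$. Then
\[
Z=\frac1{(1-t)^L(1-\zeta)^{L-1}},\qquad
J=2\kappa_+(1-\zeta)\sum_{m\ge0}\zeta^m\frac{1-q^{m+1}}{1-tq^{m+1}} .
\]
For $1<j<L$, the occupation numbers $(N_1,\ldots,N_{j-1})$ and $(N_{j+1},\ldots,N_L)$
are independent in the steady state, and the law of $N_j$ depends on neither $j$ nor $L$.
\end{theorem}

For $g_1=g_L=0$ we have $\zeta=\kappa_+\kappa_-$, which gives (\ref{main3}).
The theorem rests on the fact that the transfer matrix has rank one.

\begin{lemma}\label{le:rank}
If $t<1$ and $\beta=qt\alpha$, then
\[
\Tr(t^NX_{lm}X_{lm}^\dagger)=\xi_l\eta_m,\qquad
\xi_l=\zeta^l\frac{(qt;q)_l}{(q;q)_l},\qquad\eta_m=\frac{(q;q)_m}{(t;q)_{m+1}} .
\]
\end{lemma}

\begin{proof}
Expand (\ref{Xb}) as $X_{lm}=\sum_{i+j=l}c_{ij}(\bb^\dagger)^i\bb^m(\bb^\dagger)^j$.
The $q$-binomial theorem gives
\begin{equation}\label{qbin}
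\sum_{i+j=l}c_{ij}z^i=(\alpha z)^l\frac{(qt/z;q)_l}{(q;q)_l},\qquad
\Tr\bigl(z^N\bb^m(\bb^\dagger)^m\bigr)=\frac{(q;q)_m}{(z;q)_{m+1}},
\end{equation}
the latter for $|z|<1$.
We have $(\bb^\dagger)^j\bb^j=\pi_j(\bk)$ with $\pi_j(z)=(q^{1-j}z;q)_j$. Hence
\[
(\bb^\dagger)^lX_{lm}^\dagger=(\bb^\dagger)^mf(\bk),\qquad
f(z)=\sum_{i+j=l}\bar c_{ij}\,\pi_j(q^{m-i}z)\pi_i(z)=\sum_{r=0}^lf_rz^r,
\]
where $f_0=\bar\alpha^l(qt;q)_l/(q;q)_l$.
Multiply by $(\bb^\dagger)^i$ on the right and cancel the injective operator
$(\bb^\dagger)^i$ on the left. For $i+j=l$ this yields
$(\bb^\dagger)^jX_{lm}^\dagger(\bb^\dagger)^i=(\bb^\dagger)^mf(q^i\bk)$.
By cyclicity of the trace,
\begin{align*}
\Tr(t^NX_{lm}X_{lm}^\dagger)
&=\sum_{i+j=l}c_{ij}t^i\Tr\bigl(t^N\bb^m(\bb^\dagger)^mf(q^i\bk)\bigr)\\
&=\sum_{r=0}^lf_r\,\frac{(q;q)_m}{(tq^r;q)_{m+1}}\,
(\alpha tq^r)^l\frac{(q^{1-r};q)_l}{(q;q)_l}.
\end{align*}
The last factor vanishes for $1\le r\le l$, and the term $r=0$ is $\xi_l\eta_m$.
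\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obs}]
The assumption on $g_L$ means $\beta=qt\alpha$.
Since $X_{lm}$ changes $N$ by $l-m$, the probability of the occupations
$k_1,\ldots,k_L$ is
\[
\frac1Z\sum_{m_1,\ldots,m_{L-1}}\ \prod_{j=1}^L
t^{k_j}\langle k_j|X_{m_{j-1}m_j}X_{m_{j-1}m_j}^\dagger|k_j\rangle\qquad(m_0=m_L=0).
\]
Summation over $k_j$ replaces the $j$th factor by $\xi_{m_{j-1}}\eta_{m_j}$.
This proves the independence.
Together with $\xi_m\eta_m=\zeta^m/(1-t)$, it gives $Z$ and the claim on the
law of $N_j$. Using (\ref{qbin}) with $z=qt$ we also get
\[
\Tr(\bk_1\rho)=(1-t)(1-\zeta)\sum_{m\ge0}\frac{(q;q)_m}{(qt;q)_{m+1}}\,\xi_m
=(1-\zeta)\sum_{m\ge0}\zeta^m\frac{1-t}{1-tq^{m+1}} .
\]
Substitute this into $J=2\kappa_-(1-\Tr(\bk_1\rho))$.
\end{proof}

\begin{example}
As $q\to1$, $\bb/\sqrt{1-q}$ becomes an ordinary boson, and (\ref{main3}) gives
\[
\frac J{1-q}\longrightarrow
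\frac{2\kappa_+\kappa_-}{(\kappa_--\kappa_+)(1-\kappa_+\kappa_-)} .
\]
This is the current of the free chain, as obtained from the closed equations
for its two-point functions. It diverges at the threshold,
whereas $J<2\kappa_+$ for every $q<1$.
\end{example}

\subsection{Proof of Theorem \ref{th:boson}}\label{ss:pf2}
Put $H(\alpha,\beta)=H_0+\alpha\bk_1+\beta\bk_L$.
By (\ref{qb}), $G=H(\alpha,\beta)-\ii(\kappa_-+\kappa_+)$.

\begin{lemma}\label{le:swap}
For all $\alpha,\beta\in\C$ we have $H(\alpha,\beta)\,\Omega=\Omega\,H(\beta,\alpha)$.
\end{lemma}

\begin{proof}
Write $\Psi_\alpha=\Psi(\alpha e_1)$. From (\ref{qb}) and
$\Psi(qz)=(1-z)\Psi(z)$ we have
\begin{align}
\bb_2\Psi_\alpha&=\Psi_\alpha(\bb_2+\alpha\bb_1\bk_2),&
\bk_2\Psi_\alpha&=\Psi_\alpha(1-\alpha e_1)\bk_2,\label{r1}\\
\Psi_\alpha\bb_1^\dagger&=(\bb_1^\dagger+\alpha\bk_1\bb_2^\dagger)\Psi_\alpha,&
\Psi_\alpha\bk_1&=\bk_1\Psi_\alpha(1-\alpha e_1).\label{r2}
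\end{align}
They imply
\begin{align*}
e_1^\dagger\Psi_\alpha
&=(\Psi_\alpha\bb_1^\dagger-\alpha\bk_1\Psi_\alpha\bb_2^\dagger)(\bb_2+\alpha\bb_1\bk_2)\\
&=\Psi_\alpha\bigl(e_1^\dagger+\alpha(1-\bk_1)\bk_2\bigr)
-\alpha\bk_1\Psi_\alpha+\alpha\bk_1\Psi_\alpha(1-\alpha e_1)\bk_2,
\end{align*}
which is the local exchange relation
\begin{equation}\label{loc}
(e_1^\dagger+\alpha\bk_1)\Psi_\alpha=\Psi_\alpha(e_1^\dagger+\alpha\bk_2).
\end{equation}

We use induction on $L$. For $L=2$, (\ref{loc}) and (\ref{r1}) give
\[
\Psi_\alpha^{-1}H(\alpha,\beta)\Psi_\alpha
=e_1+e_1^\dagger+(\alpha+\beta-\alpha\beta e_1)\bk_2 .
\]
The right side is symmetric in $\alpha$ and $\beta$, which is the claim.
Let $L\ge3$, and let a prime refer to the sites $2,\ldots,L$.
The only terms of $H_0$ not commuting with $\Psi_\alpha$ are $e_1^\dagger$ and $e_2$.
So (\ref{loc}) and (\ref{r1}) give
\begin{equation}\label{step}
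\Psi_\alpha^{-1}H(\alpha,\beta)\Psi_\alpha
=H'(\alpha,\beta)+\bb_1^\dagger\bb_2+\bb_1(\bb_2^\dagger+\alpha\bk_2\bb_3^\dagger).
\end{equation}
Move the three terms on the right through $\Omega'$.
The first becomes $H'(\beta,\alpha)$ by induction.
The second commutes with $\Omega'$.
For the third, (\ref{r2}) on the sites $2,3$ shows
$(\bb_2^\dagger+z\bk_2\bb_3^\dagger)\Gamma'(z)=\Gamma'(z)\bb_2^\dagger$, whence
\[
(\bb_2^\dagger+\alpha\bk_2\bb_3^\dagger)\,\Omega'
=\Omega'\,(\bb_2^\dagger+\beta\bk_2\bb_3^\dagger).
\]
The outcome is (\ref{step}) with $\alpha$ and $\beta$ interchanged.
By (\ref{rec}) this completes the induction.
\end{proof}

We apply Proposition \ref{pr:int} to $t^{\mathcal N/2}\Omega$.
Every $e_j$ commutes with $\bb_1$ and $\bb_L^\dagger$, and so does $\Omega$.
As $t=\kappa_+/\kappa_-$, condition (\ref{c2}) holds with
$W_-=\sqrt{\kappa_+}\,\bb_1^\dagger$ and $W_+=\sqrt{\kappa_-}\,\bb_L$.
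With $\tilde H=H_0+g_L\bk_1+g_1\bk_L$ we have
\[
\tilde H-\ii(W_-^\dagger W_-+W_+^\dagger W_+)=H(\beta,\alpha)-\ii(\kappa_-+\kappa_+),
\]
so (\ref{c1}) follows from Lemma \ref{le:swap}.
Both systems are generating by Lemma \ref{le:gen}.
It remains to decide when $Z$, the squared Hilbert--Schmidt norm of
$t^{\mathcal N/2}\Omega$, is finite.

Suppose $t<1$ and $\zeta<1$.
The operator $\Gamma(\beta)^{-1}$ is bounded because $(z;q)_\infty$ is entire and
$\|e_j\|\le1$. With $m_0=m_L=0$ we have
\[
\Gamma(\alpha)=\sum_{m_1,\ldots,m_{L-1}}\ \bigotimes_{j=1}^L
\frac{\alpha^{m_j}}{(q;q)_{m_j}}(\bb^\dagger)^{m_{j-1}}\bb^{m_j}.
\]
Different terms occupy different matrix entries, and
$\|t^{N/2}(\bb^\dagger)^l\bb^m\|^2_{\rm HS}\le t^l/(1-t)$. Therefore
\[
Z\le\|\Gamma(\beta)^{-1}\|^2\,(1-t)^{-L}
\Bigl(\sum_{m\ge0}\frac{\zeta^m}{(q;q)_m^2}\Bigr)^{L-1}<\infty .
\]

If $t\ge1$, the diagonal entries of $\Omega$ already give $Z=\infty$.
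Finally let $t<1$ and $\zeta\ge1$.
Only the power $e_1^m$ contributes to the entry
\[
\langle0,m,0,\ldots,0|\,\Omega\,|m,0,\ldots,0\rangle=\alpha^m(\beta/\alpha;q)_m .
\]
Hence $Z\ge\sum_m\zeta^m|(\beta/\alpha;q)_m|^2$.
For $j\ge0$ we have $\Im(q^j\beta)=q^{j+1}\kappa_+<\kappa_-=\Im\alpha$,
so $(\beta/\alpha;q)_\infty\ne0$ and the series diverges. \qed

\section{Summary and discussion}\label{sec:sum}

We have obtained exact steady states for boundary driven chains outside the
fundamental representation: the integrable spin $s$ chain for every $s$
(Theorem \ref{th:spin} and Proposition \ref{pr:cir}) and the $q$-boson chain
for all rates that admit one (Theorem \ref{th:boson}).
Their transport is quite different.
The spin current decays as $L^{-2}$ (Theorem \ref{th:cur}).
The boson current, without boundary potentials, is the same for all $L\ge2$
(Theorem \ref{th:obs}).

For $s\ge1$ the continuous time reservoirs (\ref{smod}) involve jumps by several
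units and a matching boundary potential.
We make no claim about the chain driven by $S_1^-$ and $S_L^+$ alone.
We expect Lemma \ref{le:row} and (\ref{swap1}) to have analogues for the
anisotropic spin $s$ chain, but the positivity of the rates would need a new argument.
It would also be interesting to compute the $q$-boson current for $g_L\ne qt\,g_1$,
where Theorem \ref{th:boson} applies but Lemma \ref{le:rank} does not.

\end{document}
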